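\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\newcommand{\lpcf}{\mathrm{ch}_{\mathrm{pcf}}}
\newcommand{\eps}{\varepsilon}

\title{Proper conflict-free colorings and the density of subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex coloring is conflict-free if every non-empty open neighborhood contains some color exactly once. Let $\mu(G)$ be the largest average degree of a graph that appears in $G$ with each edge subdivided at most once. We prove that $G$ has a proper conflict-free coloring from any lists of size $(1+o(1))\mu(G)$, where the constant $1$ is optimal. It follows that the largest proper conflict-free chromatic number of a $k$-planar graph has order $\sqrt{k}$. The previous upper bounds were linear in $k$.
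\end{abstract}

\section{Introduction}

Our graphs are finite and have neither loops nor parallel edges. We write $N(x)$ for the open neighborhood of a vertex $x$ in a graph $G$, and $\Delta(G)$ for the maximum degree. A color is \textit{unique} on a set of vertices if exactly one member of the set receives it. Even et al.~\cite{ELRS} called a coloring of a hypergraph \textit{conflict-free} if every edge has a unique color; see Pach and Tardos~\cite{PT} for general bounds. Fabrici et al.~\cite{FLRS} introduced \textit{proper conflict-free (PCF) colorings} of graphs, which are the proper colorings with a unique color on $N(x)$ for each non-isolated vertex $x$. The least number of colors in such a coloring is denoted by $\pcf(G)$. Likewise, $\lpcf(G)$ is the least $k$ such that a PCF coloring can be chosen from any lists of size at least $k$. The \textit{odd chromatic number} $\chi_o(G)$ of Petru\v{s}evski and \v{S}krekovski~\cite{PS} asks only for a color of odd multiplicity on $N(x)$. Thus
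$$\chi(G)\le\chi_o(G)\le\pcf(G)\le\lpcf(G).$$

Upper bounds have been pursued in two directions. The first concerns the maximum degree $\Delta$. Caro et al.~\cite{CPS} conjectured that $\pcf(G)\le\Delta+1$ for connected graphs with $\Delta\ge3$. Liu and Reed~\cite{LR} proved that $\pcf(G)\le(1+o(1))\Delta$, and Chuet et al.~\cite{CDOP} reduced the error term to $O(\log\Delta)$. For lists, Cranston and Liu~\cite{CL} obtained $\lpcf(G)\le1.656\Delta$ when $\Delta$ is large.

The second direction concerns sparse graphs of unbounded degree. A graph is \textit{$(g,k)$-planar} if it can be drawn on a surface of Euler genus $g$ with at most $k$ crossings on each edge, and \textit{$k$-planar} if this is possible with $g=0$. Cranston et al.~\cite{CLS} bounded $\chi_o$ for $1$-planar graphs and raised the case of general $k$. Dujmovi\'c et al.~\cite{DMO} gave the bound $\chi_o(G)=O(k^5)$. Hickingbotham~\cite{Hic} proved $\pcf(G)\le60k+59$, and independently Liu~\cite{Liu} proved $\lpcf(G)\le48k+47$. Liu's bound for $(g,k)$-planar graphs is $(32g+48)(k+1)-1$. Complete graphs give a lower bound of order $\sqrt k$ only, and to our knowledge the following has remained open.

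\begin{problem}\label{prob:kplanar}
Determine the order of growth of the largest value of $\pcf(G)$ over all $k$-planar graphs $G$.
\end{problem}

We solve this problem through a single bound that covers both directions. A \textit{$(\le1)$-subdivision} of a graph $H$ is obtained by subdividing each edge of $H$ at most once. Let $\mu(G)$ be the largest average degree of a graph $H$ such that some $(\le1)$-subdivision of $H$ is a subgraph of $G$. This standard measure of sparsity (see~\cite{NO}) lies between the maximum average degree of $G$ and $\Delta(G)$. The next example is well known. It shows that subdivisions must be taken into account, since the graph in it is bipartite and $2$-degenerate.

\begin{proposition}\label{prop:lower}
If $G$ is obtained from $K_n$, $n\ge3$, by subdividing every edge once, then $\mu(G)=n-1$ and $\pcf(G)\ge n$.
\end{proposition}

\begin{proof}
We have $n-1\le\mu(G)\le\Delta(G)=n-1$. Any two of the original vertices form the neighborhood of a vertex, so they need different colors.
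\end{proof}

The results of~\cite{Hic,Liu} imply that $\pcf(G)$ is bounded by some function of $\mu(G)$. Our main theorem determines the best such function asymptotically, even for lists.

\begin{theorem}\label{main}
For every $\eps>0$ there is $d_0$ such that, for all $d\ge d_0$, every graph $G$ with $\mu(G)\le d$ satisfies $\lpcf(G)\le(1+\eps)d$.
\end{theorem}

By Proposition~\ref{prop:lower}, the constant $1$ cannot be lowered. The first part of the next statement settles Problem~\ref{prob:kplanar}.

\begin{corollary}\label{cor}
The following hold.
\begin{itemize}
\item[(i)] The maxima of $\pcf$ and of $\lpcf$ over all $k$-planar graphs are $\Theta(\sqrt k)$.
\item[(ii)] Every $(g,k)$-planar graph $G$ has $\lpcf(G)=O\big(\sqrt{(g+1)(k+1)}\big)$.
\item[(iii)] Every graph $G$ of maximum degree $\Delta$ has $\lpcf(G)\le(1+o(1))\Delta$.
\item[(iv)] If $G$ contains no subdivision of $K_r$, then $\lpcf(G)=O(r^2)$. If $G$ contains no immersion of $K_r$, then $\lpcf(G)=O(r)$.
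\end{itemize}
\end{corollary}

\begin{proof}
Part (iii) holds because $\mu(G)\le\Delta$. For the other parts, note that Theorem~\ref{main} gives $\lpcf(G)=O(\mu(G)+1)$ for all graphs. Let $G$ contain a $(\le1)$-subdivision of $H$.

If $G$ is $(g,k)$-planar, then erasing the subdivision vertices and removing self-crossings shows that $H$ is $(g,2k)$-planar. Such graphs have average degree $O\big(\sqrt{(g+1)(k+1)}\big)$ by~\cite{OOW}. This proves (ii) and the upper bound in (i). A straight-line drawing of $K_n$ with the vertices in convex position has at most $(n-2)^2/4$ crossings on each edge, which gives the lower bound in (i).

Finally, there is a constant $c$ such that average degree $cr^2$ forces a subdivision of $K_r$~\cite{BT,KS}, and average degree $cr$ forces an immersion of $K_r$~\cite{DDFMMS}. Either structure in $H$ yields one in $G$, and (iv) follows.
\end{proof}

Several ingredients of our argument have appeared before. Protecting a unique color by forbidding it at later vertices goes back to~\cite{PT}. The resulting count of two forbidden colors per neighbor is used in~\cite{PS,CLS,Hic,Liu}. Liu and Reed~\cite{LR} treat small and large neighborhoods separately, and they join vertices that share many small neighborhoods. Tracking conditional failure probabilities over several stages is familiar from algorithmic work on the Local Lemma, for example~\cite{MR}. The main new step is a partition of the vertices into levels (Claim~2), which lets us apply the Local Lemma although the degrees are unbounded.

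\medskip

Section~2 contains the proof of Theorem~\ref{main}, and Section~3 lists two questions that it leaves open.

\section{Proof of Theorem~\ref{main}}

Fix $0<\eps\le1/20$, and let $d$ be sufficiently large in terms of $\eps$. Implied constants in this section depend only on $\eps$. Let $G$ be a graph on the vertex set $V$ with $\mu(G)\le d$, and give each vertex $v$ a finite list $L(v)$ of size at least $(1+14\eps)d$. After rescaling $\eps$, it suffices to find a PCF coloring from these lists. We may assume that $G$ has no isolated vertex. Put
$$\lambda=1+\eps,\qquad \theta=(1+12\eps)d<2d,\qquad \beta=\lceil\eps d\rceil.$$
Let $t$ and $T$ be the least integers with $\lambda^t\ge1/\eps$ and $\lambda^T\ge d/\eps$, and let $W=t+T+1$. Then $t\ge1$, $\lambda^{t+1}\le2/\eps$ and $W=O(\log d)$.

We shall add some edges to $G$, distribute the vertices among levels, and color the levels from the highest down. Each neighborhood will consist of a clique at the top, a middle part that meets at most $W$ levels, and a remainder. The top and middle parts will produce a unique color, and the remainder will avoid it.

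\medskip

A \textit{link system} is a set $R\subseteq V$ together with an injective map that assigns to each $x\in R$ a pair $e(x)\subseteq N(x)$ of vertices non-adjacent in $G$. We call $e(x)$ a \textit{link}, and let $J$ be the graph obtained from $G$ by adding all links as edges. The notation $N(x)$ always refers to $G$, and neighborhoods in $J$ are written $N_J(x)$.

\bigskip

\noindent\textbf{Claim 1.} \textit{For every link system and every $X\subseteq V$, the graph $J[X]$ has at most $(\frac d2+1)|X|$ edges.}

\medskip

\noindent Delete from $J[X]$ the links $e(x)$ with $x\in X$; there are at most $|X|$ of them. Replacing each remaining link $e(x)$ by the path through $x$ gives a subgraph of $G$. So the graph left after the deletion has average degree at most $d$.\qed

\bigskip

Consider a link system and a function $\ell:V\to\{0,1,2,\ldots\}$, whose values we call \textit{levels}. For every integer $i$, let $X_i=\{v:\ell(v)\ge i\}$; thus $X_i=V$ for $i\le0$. For $x\in R$, let $h(x)$ be the smaller of the levels of the two ends of $e(x)$. For $x\notin R$, put $h(x)=-1$. Define the \textit{core} of a vertex $x$, and its two parts, by
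$$C(x)=N(x)\cap X_{\ell(x)-t},\qquad K(x)=C(x)\cap X_{h(x)+1},\qquad F(x)=C(x)\setminus K(x).$$

\bigskip

\noindent\textbf{Claim 2.} \textit{The link system and the levels can be chosen so that every vertex $v$ satisfies:}
\begin{itemize}
\item[(a)] $|N_J(v)\cap X_{\ell(v)}|+|N_J(v)\cap X_{\ell(v)+2}|\le\theta$;
\item[(b)] $1\le|C(v)|\le2d/\eps^2$;
\item[(c)] $h(v)\le\ell(v)+T$;
\item[(d)] $\sum_{x:\,v\in F(x)}|C(x)|^{-2}\le2d/\eps$;
\item[(e)] \textit{$K(v)$ is a (possibly empty) clique of $J$.}
\end{itemize}

\noindent Let $\sigma(m)=\sum_{j=1}^m j^{-2}$, so that $0\le\sigma(m)<2$. For $i\ge0$ we define five quantities, each listed with an upper bound:
\begin{align*}
P_i^1&=\sum_{v\in X_i}|N_J(v)\cap X_{i-1}| &&\le(d+2)\,|X_{i-1}|,\\
P_i^2&=\eps^2\sum_{v\in X_i}|N(v)\cap X_{i-1-t}| &&\le\eps^2d\,|X_{i-1-t}|,\\
P_i^3&=2d\,\big|\{x\in X_{i+t}:N(x)\cap X_i\ne\emptyset\}\big| &&\le2d\,|X_{i+t}|,\\
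P_i^4&=2d\,\big|\{x\in R\cap X_i:h(x)\ge i+T\}\big| &&\le2d^2\,|X_{i+T}|,\\
P_i^5&=\eps\sum_{x\in R:\,h(x)\ge i-1}\sigma\big(|N(x)\cap X_i|\big) &&\le2\eps d\,|X_{i-1}|.
\end{align*}
The first bound is Claim~1, the second holds because subgraphs of $G$ have average degree at most $d$, and the third is trivial. For the last two, the vertices $x\in R$ with $h(x)\ge j$ correspond to distinct links inside $X_j$, so by Claim~1 there are at most $d|X_j|$ of them. Let
$$Z=\sum_{i\ge0}\lambda^i|X_i|,\qquad \Psi=\sum_{i\ge0}\lambda^i\big(P_i^1+\cdots+P_i^5\big)-\theta Z.$$
Both sums have finitely many non-zero terms. For an integer $r\ge0$ we have
$$\sum_{i\ge0}\lambda^i|X_{i+r}|\le\lambda^{-r}Z,\qquad \sum_{i\ge0}\lambda^i|X_{i-r}|\le\lambda^rZ+r\lambda^r|V|.$$
By the choice of $t$ and $T$,
$$\lambda(d+2)+\eps^2d\lambda^{t+1}+2d\lambda^{-t}+2d^2\lambda^{-T}+2\eps d\lambda\le(1+11\eps)d.$$
Hence $\Psi\le-\eps dZ+O(d|V|)$. As $Z\ge\lambda^{\max\ell}$, the value of $\Psi$ tends to $-\infty$ when the largest level grows. Therefore $\Psi$ attains a maximum over all choices of the link system and the levels. Fix a maximizing choice.

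Suppose that we raise a vertex $v$ from its level $i-1$ to level $i$. Then $X_i$ gains $v$, the other sets $X_j$ are unchanged, and no value of $h$ decreases. So none of the quantities $P_j^m$ decreases, while $\theta Z$ grows by $\lambda^i\theta$. By maximality, the sum $\sum_j\lambda^j(P_j^1+\cdots+P_j^5)$ grows by at most $\lambda^i\theta$. We read off (a)--(d) from this fact.

The quantity $P_i^1$ grows by $|N_J(v)\cap X_{i-1}|$, and $P_{i+1}^1$ grows by $|N_J(v)\cap X_{i+1}|$. This gives (a).

The quantity $P_i^2$ grows by $\eps^2|C(v)|$, which gives the upper bound in (b). If $C(x)=\emptyset$ for some $x$, take $v$ to be a neighbor of $x$ of largest level $i-1$. Then $x\in X_{i+t}$ and $N(x)\cap X_i=\emptyset$. Raising $v$ increases $P_i^3$ by at least $2d>\theta$, which is impossible.

If (c) fails, then $v\in R$ and $h(v)\ge i+T$. So $P_i^4$ grows by at least $2d$, which is again impossible.

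For (d), let $v\in F(x)$. Then $h(x)\ge i-1\ge0$, so $x\in R$. Before the change, $N(x)\cap X_i\subseteq C(x)\setminus\{v\}$. Thus the term of $x$ in $P_i^5$ grows by at least $\eps|C(x)|^{-2}$, and summing over $x$ gives (d).

Lastly, suppose that distinct $a,b\in K(v)$ are non-adjacent in $J$. Set $e(v)=\{a,b\}$, either by adding $v$ to $R$ or by replacing its old link. This increases $h(v)$, so none of $P_j^2,\ldots,P_j^5$ decreases. An edge of $J$ whose lower end has level $m$ contributes to $\sum_j\lambda^jP_j^1$ an amount between $2\sum_{j=0}^m\lambda^j$ and $2\sum_{j=0}^m\lambda^j+\lambda^{m+1}$. The new link therefore contributes a positive amount, and strictly more than the old link if there was one. This contradicts maximality and proves (e).\qed

\bigskip

Fix the link system and the levels from Claim~2. By (c), the levels met by $F(x)$ are among the $W$ consecutive integers $\ell(x)-t,\ldots,\ell(x)+T$.

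Call a vertex $x$ \textit{safe} if $|K(x)|>|F(x)|$. By (e), the core of a safe vertex has a unique color whenever it is colored properly in $J$. Put $s=d^{0.01}$. A vertex $x$ that is not safe is \textit{small} if $|C(x)|\le s$, and \textit{large} otherwise. By (b) and (d),
\begin{equation}\label{eq:count}
\begin{split}
&\text{each vertex lies in $F(x)$ for $O(d^{1.02})$ small vertices $x$,}\\
&\text{and for $O(d^3)$ large vertices $x$.}
\end{split}
\end{equation}

From now on, all colors belong to the union of the lists. A random sequence of colors is \textit{spread} if, conditional on any possible values of the preceding terms, each term equals any given color with probability at most $1/\beta$. The number of \textit{repeats} on a colored set is its size minus the number of colors on it. A set of size $m$ with $j$ repeats has at least $m-2j$ unique colors.

\bigskip

\noindent\textbf{Claim 3.} \textit{There is $\gamma=\gamma(\eps)>0$ with the following property. Let $x$ be large, give the vertices of $K(x)$ distinct colors, and color $F(x)$ in any fixed order by a spread sequence. Then $C(x)$ has no unique color with probability at most $\exp(-\gamma|C(x)|)$.}

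\medskip

\noindent Write $n=|C(x)|$ and $a=2/\eps^3$. Then $s<n\le a\beta$ and $|F(x)|\ge n/2$. Let $r=\lfloor\min\{n,\beta\}/40\rfloor$, so that $r\ge n/(80a)$.

We first obtain $r$ unique colors. If $|K(x)|\ge r$, they are present on $K(x)$. Otherwise, reveal the colors of the first $10r$ vertices of $F(x)$. Each creates a repeat with conditional probability at most $11r/\beta\le11/40$. The number of repeats is thus stochastically dominated by a binomial variable with $10r$ trials and mean $2.75r$. By Hoeffding's inequality, it exceeds $4.5r$ with probability at most $\exp(-r/2)$. If it does not, the colored part of $C(x)$ has at least $r$ unique colors.

Next we bound the probability that all of these colors are used again. Put $y_j=1-(1-1/\beta)^j$. We show by induction on $j$ that a spread sequence of length $j$ contains each of $z$ prescribed colors with probability at most $y_j^z$, where $0^0=1$. This is clear if $j=0$ or $z=0$. Otherwise, let $p\le z/\beta$ be the probability that the first term is a prescribed color, and write $y=y_{j-1}$. The probability in question is at most
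$$(1-p)y^z+py^{z-1}\le y^z+\frac z\beta(1-y)y^{z-1}\le\Big(y+\frac{1-y}\beta\Big)^z=y_j^z.$$
Since $(1-1/\beta)^n\ge4^{-a}$, the remaining vertices use all $r$ colors with probability at most $\exp(-4^{-a}r)$. The total failure probability is at most $2\exp(-4^{-a}r)$. As $n>s$ and $d$ is large, we may take $\gamma=4^{-a}/(160a)$.\qed

\bigskip

Each level will be colored by means of the next claim. Put $\eta=d^{-0.9}$.

\bigskip

\noindent\textbf{Claim 4.} \textit{Let $H$ be a graph with finite lists $L'$ such that $|L'(v)|\ge d_H(v)+\beta$ for all $v$. Let $\varphi$ be a uniformly random proper $L'$-coloring of $H$.}
\begin{itemize}
\item[(i)] \textit{Conditional on the colors of any set of vertices, the colors of any fixed sequence of distinct other vertices form a spread sequence.}
\item[(ii)] \textit{Let $\mathcal E$ be a finite family of events. Suppose that each $E\in\mathcal E$ is determined by the colors on a non-empty set $S(E)$, and has probability at most $p(E)$ conditional on any possible coloring outside $S(E)$. If every vertex $v$ satisfies}
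\begin{equation}\label{eq:lll}
\sum_{E:\,v\in S(E)}p(E)\exp\big(2\eta|S(E)|\big)\le\eta,
\end{equation}
\textit{then with positive probability no event of $\mathcal E$ occurs.}
\end{itemize}

\noindent Proper $L'$-colorings exist by the greedy algorithm. Given the colors of all other vertices, $\varphi(v)$ is uniform on a set of at least $\beta$ colors. Averaging gives (i).

For (ii) we use the Lopsided Local Lemma~\cite{ES} in the following form (see also~\cite[Chapter~5]{AS}). Suppose that numbers $0\le z_E<1$ and families $\Gamma(E)\subseteq\mathcal E\setminus\{E\}$ satisfy
$$\Pr\big(E\mid\text{no event of }\mathcal D\text{ occurs}\big)\le z_E\prod_{E'\in\Gamma(E)}(1-z_{E'})$$
whenever $\mathcal D\subseteq\mathcal E\setminus(\Gamma(E)\cup\{E\})$ and the condition has positive probability. Then with positive probability no event of $\mathcal E$ occurs.

Let $\Gamma(E)$ consist of the other events $E'$ with $S(E')\cap S(E)\ne\emptyset$, and let $z_E=p(E)\exp(2\eta|S(E)|)$. By~\eqref{eq:lll}, $z_E\le\eta\le1/2$. The events in $\mathcal D$ are determined outside $S(E)$, so the left-hand side is at most $p(E)$. Since $1-z\ge\exp(-2z)$ for $0\le z\le1/2$, inequality~\eqref{eq:lll} shows that the right-hand side is at least $z_E\exp(-2\eta|S(E)|)=p(E)$.\qed

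\bigskip

We now describe what must be maintained from one level to the next. Suppose that $X_i$ is colored. A small vertex $x$ is \textit{damaged} if $C(x)\cap X_i$ has a repeat.

For each large $x$, fix once and for all an order of $F(x)$ in which the levels do not increase. If $i\le h(x)+1$, then the colored part of $C(x)$ consists of $K(x)$ and an initial segment of $F(x)$. In this case the \textit{risk} of $x$ is the supremum, over all spread sequences used to color the rest of $F(x)$, of the probability that $C(x)$ ends up without a unique color. These hypothetical completions need not be proper or respect the individual lists. Once $C(x)$ is fully colored, the risk is $0$ if it has a unique color, and $1$ otherwise.

A coloring of $X_i$ is \textit{good} if it has the following properties.
\begin{itemize}
\item[(G1)] It is a proper $L$-coloring of $J[X_i]$.
\item[(G2)] For every small $x$, the set $C(x)\cap X_i$ is empty or has a unique color.
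\item[(G3)] Every $u\notin X_i$ lies in $F(x)$ for at most $d^{0.75}\max\{0,\ell(u)+W-i\}$ damaged vertices $x$.
\item[(G4)] Every large $x$ with $i\le h(x)+1$ has risk at most $\exp\big(-\gamma|C(x)|(1-\frac j{2W})\big)$, where $j$ is the number of levels met by $F(x)\cap X_i$.
\item[(G5)] For every $x$ with $C(x)\subseteq X_i$, the set $N(x)\cap X_i$ has a unique color.
\end{itemize}
If $i\ge\max\ell+2$, the empty coloring is good, because all cores are non-empty. A good coloring of $X_0=V$ is a PCF coloring of $G$ by (G1) and (G5). So it remains to extend a good coloring $\varphi$ of $X_{i+1}$, where $i\ge0$, to a good coloring of $X_i$.

Let $V_i=X_i\setminus X_{i+1}$. Whenever $N(x)\cap X_{i+1}$ has a unique color, select one and call it $\omega(x)$. For $v\in V_i$, form $L'(v)$ by deleting from $L(v)$:
\begin{itemize}
\item[(D1)] the colors on $N_J(v)\cap X_{i+1}$;
\item[(D2)] the color $\omega(x)$, for each $x\in N(v)$ with $v\notin C(x)$;
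\item[(D3)] the color $\omega(x)$, for each damaged $x$ with $v\in F(x)$;
\item[(D4)] each color that occurs on $C(x)\cap X_{i+1}$ for more than $d^{0.3}$ small vertices $x$ with $v\in F(x)$.
\end{itemize}
In (D2) we have $\ell(x)-t>i$, so $C(x)\subseteq X_{i+1}$ and $\omega(x)$ exists by (G5). In (D3) we have $C(x)\cap X_{i+1}=N(x)\cap X_{i+1}$, so $\omega(x)$ exists by (G2). Let $H$ be obtained from $J[V_i]$ by joining any two vertices that lie together in $F(x)$ for more than $d^{0.3}$ small vertices $x$.

\bigskip

\noindent\textbf{Claim 5.} \textit{Every $v\in V_i$ satisfies $|L'(v)|\ge d_H(v)+\beta$.}

\medskip

\noindent Each $x$ in (D2) has level at least $i+t+1\ge i+2$. By Claim~2(a), the degree of $v$ in $J[V_i]$ and the number of deletions in (D1) and (D2) add up to at most $\theta$. By (G3), rule (D3) deletes at most $Wd^{0.75}$ colors. By~\eqref{eq:count}, the cores of the small vertices $x$ with $v\in F(x)$ have total size $O(d^{1.03})$. Hence (D4) deletes $O(d^{0.73})$ colors, and $v$ is incident with $O(d^{0.73})$ added edges. Altogether,
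$$|L'(v)|-d_H(v)\ge(1+14\eps)d-\theta-o(d)=2\eps d-o(d)\ge\beta,$$
as required.\qed

\bigskip

Extend $\varphi$ to $X_i$ by a uniformly random proper $L'$-coloring of $H$. Put $q=\lceil d^{0.2}\rceil$. We define three kinds of bad events.

\begin{itemize}
\item Let $x$ be small and not yet damaged, with $F(x)\cap V_i\ne\emptyset$. The event $A_x$ is that $C(x)\cap X_i$ has at least two repeats. Put $S(A_x)=F(x)\cap V_i$.

\item Let $x$ be large, with $F(x)\cap V_i\ne\emptyset$. The event $B_x$ is that the new risk of $x$ exceeds $\exp\big(\gamma|C(x)|/(2W)\big)$ times its old risk. Put $S(B_x)=F(x)\cap V_i$.

\item Let $u\notin X_i$, and let $M_u$ be the set of small $x$ with $u\in F(x)$ and $F(x)\cap V_i\ne\emptyset$. If $M_u\neq\emptyset$, we define an event $E_u$ with $S(E_u)=\bigcup_{x\in M_u}(F(x)\cap V_i)$. Let $Q_u$ be the set of pairs $(v,\alpha)$ such that, for some $x\in M_u$, we have $v\in F(x)\cap V_i$ and $\alpha$ occurs on $C(x)\cap X_{i+1}$. Let $H_u$ be the graph on $S(E_u)$ in which two vertices are adjacent if they lie together in $F(x)$ for some $x\in M_u$. The event $E_u$ is that $\varphi(v)=\alpha$ for at least $q$ pairs $(v,\alpha)\in Q_u$, or that $H_u$ contains a forest of $q$ edges, each with ends of equal color.
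\end{itemize}
Whenever $F(x)$ meets $V_i$, we have $i\le h(x)$, and so $C(x)\cap V_i=F(x)\cap V_i$. Thus the old risk in $B_x$ is defined, and each event is determined by the colors on its stated set.

\bigskip

\noindent\textbf{Claim 6.} \textit{With positive probability no bad event occurs.}

\medskip

\noindent We verify~\eqref{eq:lll} for a fixed $v\in V_i$. The estimates below use only Claim~4(i), so each holds conditional on any coloring outside the set of the event.

For $A_x$, reveal the colors on $S(A_x)$ one at a time. Each creates a repeat with conditional probability at most $s/\beta$. A union bound over pairs of vertices allows us to take $p(A_x)=s^4/\beta^2$. Since $|S(A_x)|\le s$, by~\eqref{eq:count} these events contribute $O(d^{1.02}s^4/\beta^2)=O(d^{-0.94})$ to the sum in~\eqref{eq:lll}.

For $B_x$, the colors on $S(B_x)$, in the order fixed for $F(x)$, form a spread sequence. If we follow each of its outcomes by a spread completion, which may depend on the outcome, the combined sequence is again spread. So the expected new risk is at most the old risk. By Markov's inequality we may take $p(B_x)=\exp\big(-\gamma|C(x)|/(2W)\big)$; if the old risk is $0$, then $B_x$ has probability $0$. We have $|S(B_x)|\le|C(x)|$, $|C(x)|>s$ and $2\eta\le\gamma/(4W)$. Hence these events contribute at most $O(d^3)\exp\big(-\gamma s/(4W)\big)=o(\eta)$.

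For $E_u$, statement~\eqref{eq:count} shows that $|Q_u|$ and $|E(H_u)|$ are at most some integer $m=O(d^{1.04})$. Any $q$ given pairs of $Q_u$ are all realized with probability at most $\beta^{-q}$. The same bound holds for a given forest with $q$ edges: root its components, and reveal every vertex after its parent. So $E_u$ has probability at most
$$2\binom mq\beta^{-q}\le2\Big(\frac{3m}{q\beta}\Big)^q\le\exp(-d^{0.2}),$$
and we take the last expression as $p(E_u)$. By~\eqref{eq:count}, $|S(E_u)|=O(d^{1.03})$. Moreover, $v\in S(E_u)$ requires $u,v\in F(x)$ for some small $x$, which leaves $O(d^{1.03})$ choices of $u$. Hence these events contribute at most $O(d^{1.03})\exp\big(-d^{0.2}+O(d^{0.13})\big)=o(\eta)$.

The three contributions add up to $o(\eta)$, so Claim~4(ii) applies.\qed

\bigskip

\noindent\textbf{Claim 7.} \textit{If no bad event occurs, then the coloring of $X_i$ is good.}

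\medskip

\noindent Property (G1) follows from (D1) and the inclusion $J[V_i]\subseteq H$.

For (G2), let $x$ be small. If $F(x)\cap V_i=\emptyset$, then $C(x)\cap X_i$ either equals $C(x)\cap X_{i+1}$ or lies in the clique $K(x)$. In both cases (G2) holds and $x$ does not become newly damaged. So suppose that $F(x)$ meets $V_i$. If $x$ was already damaged, then $\omega(x)$ stays unique by (D3). Otherwise $C(x)\cap X_i$ has at most one repeat, as $A_x$ does not occur. Since $\ell(x)-t\le i\le h(x)$, this set contains both ends of the link $e(x)$. They have different colors, and at least one of the two is unique.

For (G3), let $u\notin X_i$. By the previous paragraph, every newly damaged $x$ with $u\in F(x)$ belongs to $M_u$. We may thus assume that $M_u\ne\emptyset$. Then $i-\ell(u)\le W-1$, so the bound in (G3) grows by $d^{0.75}$ in this step. A vertex $x\in M_u$ can become damaged in two ways.

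First, some $v\in F(x)\cap V_i$ may receive a color that occurs on $C(x)\cap X_{i+1}$. As $E_u$ does not occur, there are fewer than $q$ such vertices $v$ over all $x\in M_u$. By (D4), each accounts for at most $d^{0.3}$ vertices $x$.

Second, $F(x)$ may contain a monochromatic edge of $H_u$. The monochromatic edges of $H_u$ have a spanning forest with fewer than $q$ edges. So they cover fewer than $2q$ vertices, and there are fewer than $2q^2$ of them. None is an edge of $H$, hence each accounts for at most $d^{0.3}$ vertices $x$. In total, at most $(q+2q^2)d^{0.3}\le d^{0.75}$ members of $M_u$ become damaged, which proves (G3).

For (G4), let $x$ be large. If $i=h(x)+1$, then $j=0$, and the bound follows from (G1), Claim~2(e) and Claim~3. If $i\le h(x)$ and $F(x)$ misses $V_i$, then neither $j$ nor the risk changes. If $F(x)$ meets $V_i$, then $j$ grows by one, and the bound holds because $B_x$ does not occur.

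For (G5), let $C(x)\subseteq X_i$. If $C(x)\subseteq X_{i+1}$, then all neighbors of $x$ in $V_i$ lie outside $C(x)$, and $\omega(x)$ stays unique by (D2). Otherwise $C(x)$ meets $V_i$, and then $N(x)\cap X_i=C(x)$. If $x$ is safe, this set has a unique color by (G1). If $x$ is small, it has one by (G2). If $x$ is large, then $i\le h(x)$ because $F(x)$ is a non-empty subset of $X_i$. Now (G4) with $j\le W$ shows that the risk of $x$ is less than $1$, so it is $0$.\qed

\bigskip

By Claims~5--7, every good coloring of $X_{i+1}$ extends to a good coloring of $X_i$. Descending to $i=0$ gives a PCF coloring of $G$ from the lists $L$, and Theorem~\ref{main} is proved.

\section{Further work}

Theorem~\ref{main} is asymptotic, and it does not improve the known constants for planar or $1$-planar graphs. We expect that its error term can be made bounded.

\begin{conjecture}\label{conj:additive}
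There is a constant $c$ such that $\lpcf(G)\le\mu(G)+c$ for every graph $G$.
\end{conjecture}

Since $\mu(C_5)=2$ and $\pcf(C_5)=5$, the constant would be at least $3$. Conjecture~\ref{conj:additive} would give the conjecture of Caro et al.~\cite{CPS} up to an additive constant, also for lists.

\medskip

Without lists, a finer parameter is available. Let $\widetilde\chi(G)$ be the largest chromatic number of a graph that has a $(\le1)$-subdivision in $G$. Then $\widetilde\chi(G)\le\mu(G)+1$, and the argument of Proposition~\ref{prop:lower} shows that some subgraph $G'$ of $G$ has $\pcf(G')\ge\widetilde\chi(G)$.

\begin{problem}
Is there a constant $c$ such that $\pcf(G)\le c\,\widetilde\chi(G)$ for every graph $G$?
\end{problem}

A positive answer would determine the maximum of $\pcf$, up to a constant factor, on every class closed under taking subgraphs.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \textit{The Probabilistic Method}, fourth edition, Wiley (2016).

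\bibitem{BT} B.~Bollob\'as and A.~Thomason, \textit{Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs}, European J. Combin. \textbf{19} (1998) 883--887.

\bibitem{CPS} Y.~Caro, M.~Petru\v{s}evski and R.~\v{S}krekovski, \textit{Remarks on proper conflict-free colorings of graphs}, Discrete Math. \textbf{346} (2023) 113221.

\bibitem{CDOP} Q.~Chuet, T.~Dai, Q.~Ouyang and F.~Pirot, \textit{New bounds for proper $h$-conflict-free colourings}, preprint (2025).

\bibitem{CLS} D.~W.~Cranston, M.~Lafferty and Z.-X.~Song, \textit{A note on odd colorings of $1$-planar graphs}, arXiv:2202.02586.

\bibitem{CL} D.~W.~Cranston and C.-H.~Liu, \textit{Proper conflict-free coloring of graphs with large maximum degree}, SIAM J. Discrete Math. \textbf{38} (2024) 3004--3027.

\bibitem{DDFMMS} M.~DeVos, Z.~Dvo\v{r}\'ak, J.~Fox, J.~McDonald, B.~Mohar and D.~Scheide, \textit{A minimum degree condition forcing complete graph immersion}, Combinatorica \textbf{34} (2014) 279--298.

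\bibitem{DMO} V.~Dujmovi\'c, P.~Morin and S.~Odak, \textit{Odd colourings of graph products}, arXiv:2202.12882.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, \textit{Lopsided Lov\'asz Local Lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991) 151--154.

\bibitem{ELRS} G.~Even, Z.~Lotker, D.~Ron and S.~Smorodinsky, \textit{Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks}, SIAM J. Comput. \textbf{33} (2003) 94--136.

\bibitem{FLRS} I.~Fabrici, B.~Lu\v{z}ar, S.~Rindo\v{s}ov\'a and R.~Sot\'ak, \textit{Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods}, Discrete Appl. Math. \textbf{324} (2023) 80--92.

\bibitem{Hic} R.~Hickingbotham, \textit{Odd colourings, conflict-free colourings and strong colouring numbers}, Australas. J. Combin. \textbf{87} (2023) 160--164.

\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, \textit{Topological cliques in graphs II}, Combin. Probab. Comput. \textbf{5} (1996) 79--90.

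\bibitem{Liu} C.-H.~Liu, \textit{Proper conflict-free list-coloring, odd minors, subdivisions, and layered treewidth}, Discrete Math. \textbf{347} (2024) 113668.

\bibitem{LR} C.-H.~Liu and B.~Reed, \textit{Asymptotically optimal proper conflict-free colouring}, arXiv:2401.02155.

\bibitem{MR} M.~Molloy and B.~Reed, \textit{Further algorithmic aspects of the local lemma}, Proc. 30th ACM Symposium on Theory of Computing (1998) 524--529.

\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \textit{Sparsity: Graphs, Structures, and Algorithms}, Springer (2012).

\bibitem{OOW} P.~Ossona de Mendez, S.~Oum and D.~R.~Wood, \textit{Defective colouring of graphs excluding a subgraph or minor}, Combinatorica \textbf{39} (2019) 377--410.

\bibitem{PT} J.~Pach and G.~Tardos, \textit{Conflict-free colourings of graphs and hypergraphs}, Combin. Probab. Comput. \textbf{18} (2009) 819--834.

\bibitem{PS} M.~Petru\v{s}evski and R.~\v{S}krekovski, \textit{Colorings with neighborhood parity condition}, arXiv:2112.13710.

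\end{thebibliography}

\end{document}
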